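\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\esc}[2]{\langle #1,#2\rangle}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{teo}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Closed canal surfaces and a formula for the length of curves in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langevin and Solanes proved that a closed space-like curve in de Sitter space has length at least $2\pi$ if its geodesic curvature vector is never zero and never space-like. We deduce this, with the equality case, from an identity whose proof consists of integrating twice. The same computation answers their question on the total absolute conformal torsion of closed space curves.
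\end{abstract}

\section{Introduction}
A sphere moving in $3$-space, with its center travelling faster than its radius changes, envelops a \emph{canal surface}. Adding up the angles between consecutive positions of the sphere gives a M\"obius invariant of the motion, its \emph{length}. In the space of oriented spheres, which is the de Sitter space $\Lambda^4$, the motion is a space-like curve and this invariant is its Lorentz length. The canal surface is immersed when the geodesic curvature vector of the curve is time-like. The osculating spheres of a space curve give the borderline case, where that vector is light-like.

Closed space-like curves in $\Lambda^4$ can be arbitrarily short. Langevin and Solanes \cite{LS} found that this does not happen in the two cases just mentioned.

\begin{teo}[Langevin--Solanes]
If the geodesic curvature vector $k$ of a closed space-like curve in de Sitter space is never zero and never space-like, then the curve has length $\ell\geq 2\pi$. Equality holds exactly for the simple curves along which $k$ spans a constant light-like line.
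\end{teo}

The word ``simple'' is not in the statement of \cite{LS}. Section \ref{examples} shows why the equality case needs it.

The proof in \cite{LS}, the only one we know of, adapts a method of Hertrich-Jeromin and Pinkall \cite{HP}. A M\"obius transformation first makes the curve of centers long, and this curve is then unrolled onto a great circle. The resulting problem on locally convex curves in the hyperbolic plane is solved by removing loops and applying the Gauss--Bonnet formula. For curves in $\Lambda^2$, the length can also be computed by a Crofton formula (cf.\ \cite{YMW}).

We replace these steps by one identity, valid for every closed space-like curve parametrized by arc-length:
\[
4\sin\frac{\ell}{2}=\iint \sin\Big(\frac{\ell}{2}-t+s\Big)\,\esc{k(s)}{k(t)}\dd s\dd t .
\]
The integral runs over the pairs $s\leq t$ lying in the same half of $[0,\ell]$. Under the hypothesis of the theorem $\esc{k(s)}{k(t)}\leq 0$, so for $\ell<2\pi$ the left side would be positive and the right side would not. The complete proof is in Sections \ref{prelim}--\ref{length} and relies on no earlier result. Its starting point, the involutes of the curve, is taken from \cite{LS}. Cutting a closed curve into two arcs of equal length is familiar from proofs of Fenchel's theorem such as \cite{Horn}.

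Sections \ref{osc} and \ref{torsion} contain an application. We show that every closed vertex-free space curve has total absolute conformal torsion greater than $2\pi$. The bound $2\pi$ was obtained in \cite{LS} for curves without spherical points, and the general case was left there as a question.

\section{Preliminaries}\label{prelim}
Fix $n\geq 2$ and give $\mathbb R^{n+1}$ the Lorentz form
\[
\esc{x}{y}=x_1y_1+\dots+x_ny_n-x_{n+1}y_{n+1}.
\]
De Sitter space is $\Lambda^n=\{x\mid \esc{x}{x}=1\}$. When $n=4$, the light-like lines are the points of $\mathbb S^3$, and $\sigma\in\Lambda^4$ stands for the sphere made of the light-like lines orthogonal to $\sigma$.

A \emph{closed canal} of length $\ell>0$ is an $\ell$-periodic $C^2$ map $\sigma:\mathbb R\to\Lambda^n$ with $\esc{\dot\sigma}{\dot\sigma}=1$. It is \emph{simple} if it is injective on $[0,\ell)$. Differentiating $\esc{\sigma}{\sigma}=\esc{\dot\sigma}{\dot\sigma}=1$ gives $\esc{\sigma}{\dot\sigma}=\esc{\dot\sigma}{\ddot\sigma}=0$ and $\esc{\sigma}{\ddot\sigma}=-1$. So the geodesic curvature vector, the component of $\ddot\sigma$ orthogonal to $\sigma$, is
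\begin{equation}\label{curv}
k=\sigma+\ddot\sigma,\qquad\text{and}\qquad \esc{k}{\sigma}=\esc{k}{\dot\sigma}=0.
\end{equation}

\begin{definition}[cf.\ \cite{LS}]
A canal is \emph{almost regular} if $k(s)\neq0$ and $\esc{k(s)}{k(s)}\leq0$ for all $s$.
\end{definition}

\begin{lemma}\label{cone}
Let $k:\mathbb R\to\mathbb R^{n+1}\setminus\{0\}$ be continuous, with $\esc{k}{k}\leq 0$. Then $\esc{k(s)}{k(t)}\leq0$ for all $s,t$, with equality only if $k(s)$ and $k(t)$ span the same light-like line.
\end{lemma}
\begin{proof}
Write $k=(x,h)\in\mathbb R^n\times\mathbb R$. Then $|x|\leq|h|$, so $h$ never vanishes and has constant sign. Hence $x(s)\cdot x(t)\leq|x(s)|\,|x(t)|\leq h(s)h(t)$. Equality throughout forces $|x|=|h|$ at $s$ and $t$, with $x(s)$ a positive multiple of $x(t)$.
\end{proof}

\section{Examples}\label{examples}
Let $v,w$ be orthonormal space-like vectors, and let $x$ be orthogonal to both, with $\esc{x}{x}=1-R^2$ and $R>0$. The circle $x+R\cos(s/R)\,v+R\sin(s/R)\,w$ is a closed canal of length $2\pi R$, and $\esc{k}{k}=R^{-2}-1$. These circles, which describe Dupin cyclides, show that some condition on $k$ is necessary and that the constant $2\pi$ cannot be raised.

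The extremal curves are the following ones (cf.\ \cite[\S3]{LS}). Take a light-like $u\neq0$ orthogonal to $v,w$, and a function $\lambda$. Then
\begin{equation}\label{model}
\sigma(s)=\lambda(s)\,u+\cos s\;v+\sin s\;w
\end{equation}
is a unit speed curve in $\Lambda^n$ with $k=(\lambda+\ddot\lambda)u$.

\begin{proposition}\label{models}
Let $\sigma$ be a closed almost regular canal such that $\spa(k)$ is a constant light-like line. Then $\sigma$ has the form \eqref{model}, and $\ell=2\pi m$ with $m$ an integer. Moreover, $m=1$ if and only if $\sigma$ is simple.
\end{proposition}
\begin{proof}
Put $u=k(0)$, $v=\sigma(0)$, $w=\dot\sigma(0)$. By \eqref{curv} these vectors are as above, and in particular independent. Write $k=fu$ and solve $\lambda+\ddot\lambda=f$ with $\lambda(0)=\dot\lambda(0)=0$. The two sides of \eqref{model} satisfy $y+\ddot y=fu$ with the same initial data, so they agree. Thus $\sigma(s)=\sigma(t)$ if and only if $t-s\in2\pi\mathbb Z$ and $\lambda(s)=\lambda(t)$. It follows that $\ell=2\pi m$, that $\lambda$ is $\ell$-periodic, and that $\sigma$ is simple if $m=1$. If $m\geq2$, the function $\lambda(s+2\pi)-\lambda(s)$ has mean zero, and a zero of it gives a double point.
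\end{proof}

The case $m\geq2$ is not limited to multiple covers: $\lambda(s)=2+\cos(s/2)$ gives an almost regular canal that first closes up at length $4\pi$.

\section{Length of canals}\label{length}
Extend $\esc{\ }{\ }$ to a Hermitian form on $\mathbb C^{n+1}$, linear in the first argument. Given a canal $\sigma$, put
\[
Z(s)=\sigma(s)+i\dot\sigma(s),\qquad z(s)=e^{is}Z(s).
\]
By \eqref{curv},
\begin{equation}\label{zeq}
\dot z(s)=ie^{is}k(s),\qquad \esc{z}{z}=2,\qquad \esc{\dot z}{z}=0.
\end{equation}
The real parts of the curves $e^{ic}z$, $c\in\mathbb R$, are the involutes of $\sigma$ used in \cite[\S4]{LS}. Packing a parallel frame into one complex vector is a standard device (cf.\ \cite{Has}).

\begin{lemma}\label{twice}
If a $C^1$ curve $z$ in $\mathbb C^{n+1}$ satisfies $\esc{z}{z}=2$ and $\esc{\dot z}{z}=0$, then for $p\leq q$
\[
\esc{z(q)}{z(p)}=2-\iint_{p\leq s\leq t\leq q}\esc{\dot z(t)}{\dot z(s)}\dd s\dd t .
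\]
\end{lemma}
\begin{proof}
Integrate from $p$ to $q$ the equality
\[
\frac{\mathrm d}{\mathrm dt}\esc{z(t)}{z(p)}=\esc{\dot z(t)}{z(p)-z(t)}=-\int_p^t\esc{\dot z(t)}{\dot z(s)}\dd s .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
A closed almost regular canal $\sigma$ in $\Lambda^n$ has length $\ell\geq2\pi$. Equality holds if and only if $\spa(k)$ is a constant light-like line and $\sigma$ is simple.
\end{theorem}
\begin{proof}
Let $a=\ell/2$. By \eqref{zeq} we have $\esc{\dot z(t)}{\dot z(s)}=e^{i(t-s)}\esc{k(s)}{k(t)}$. Apply Lemma \ref{twice} with $q=p+a$, multiply by $e^{-ia}$, and take imaginary parts:
\[
\operatorname{Im}\esc{Z(p+a)}{Z(p)}=-2\sin a+\iint_{p\leq s\leq t\leq p+a}\sin(a-t+s)\,\esc{k(s)}{k(t)}\dd s\dd t .
\]
Add the cases $p=0$ and $p=a$. Since $Z(2a)=Z(0)$, the numbers $\esc{Z(a)}{Z(0)}$ and $\esc{Z(2a)}{Z(a)}$ are conjugate, and the left sides cancel. Hence
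\begin{equation}\label{identity}
4\sin a=\iint_\Delta\sin(a-t+s)\,\esc{k(s)}{k(t)}\dd s\dd t ,
\end{equation}
where $\Delta=\{0\leq s\leq t\leq a\}\cup\{a\leq s\leq t\leq 2a\}$.

Suppose $\ell\leq2\pi$, that is, $0<a\leq\pi$. Then $\sin a\geq0$. In the interior of $\Delta$ we have $\sin(a-t+s)>0$, while $\esc{k(s)}{k(t)}\leq0$ by Lemma \ref{cone}. So both sides of \eqref{identity} vanish. Therefore $a=\pi$, which proves the inequality, and by continuity $\esc{k(s)}{k(t)}=0$ on $\Delta$. In particular $\esc{k(s)}{k(a)}=0$ for all $s\in[0,2a]$, so $\spa(k)$ is a constant light-like line by Lemma \ref{cone}. Finally, for canals with this last property, Proposition \ref{models} says that $\ell=2\pi$ if and only if $\sigma$ is simple.
\end{proof}

\begin{remark}
The proof of $\ell\geq 2\pi$ uses only that $\esc{k(s)}{k(t)}\leq0$ for all $s,t$. Thus $k$ may vanish, provided it stays in one half of the solid light cone. Under this condition on the products, the inequality also holds in the unit quadric of a form of any signature.
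\end{remark}

\section{Osculating spheres}\label{osc}
From now on $n=4$. Let $\Gamma(t)=\spa(\gamma(t))$ be a smooth closed immersed curve in $\mathbb S^3$, where $\gamma$ is light-like, $L$-periodic, and has last coordinate $1$. We assume that $\Gamma$ is \emph{vertex-free}, meaning that $\gamma,\gamma',\gamma'',\gamma'''$ are everywhere independent. Its \emph{osculating sphere} $\sigma(t)\in\Lambda^4$ is the unit vector orthogonal to these four vectors, with the sign fixed by $\det(\gamma,\gamma',\gamma'',\gamma''',\sigma)>0$. The zeros of $\sigma'$ are the \emph{spherical points} of $\Gamma$.

Theorem \ref{main} does not apply to $\sigma$ if there are spherical points. However, the following part of the conformal Frenet equations (cf.\ \cite{Su,LOS}) still holds.

\begin{proposition}\label{frenet}
There are a smooth $L$-periodic unit vector $v(t)\perp\sigma(t)$, a smooth function $\theta(t)$, and a nowhere zero multiple $\xi(t)$ of $\gamma(t)$, such that
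\[
\sigma'=\theta'v,\qquad v'=-\theta'\sigma+\xi .
\]
\end{proposition}
\begin{proof}
The space $E=\spa(\gamma,\gamma',\gamma'')$ has Gram determinant $-\esc{\gamma'}{\gamma'}^3<0$, so $E^\perp$ is a space-like plane. Let $v$ be the normalized orthogonal projection of $\gamma'''$ to $E^\perp$. Then $\sigma,v$ is a smooth periodic orthonormal basis of $E^\perp$. Differentiating the orthogonality relations gives $\sigma'\perp\gamma,\gamma',\gamma'',\sigma$. Hence $\sigma'=\theta'v$ for some function $\theta$. In the same way, $\xi=v'+\theta'\sigma$ is orthogonal to $\sigma,v,\gamma,\gamma'$. These four vectors are independent and orthogonal to $\gamma$, so $\xi\in\spa(\gamma)$. Lastly, $\esc{\xi}{\gamma''}=\esc{v'}{\gamma''}=-\esc{v}{\gamma'''}\neq0$.
\end{proof}

\section{Conformal torsion}\label{torsion}
Let $T$ be the conformal torsion of $\Gamma$ and $\rho$ its conformal arc-length (cf.\ \cite{CSW}). The form $|T|\dd\rho$ is the length element $|\theta'|\dd t$ of the curve $\sigma$ of osculating spheres (cf.\ \cite{RS} and \cite[\S6]{LS}), and the reader may take this as its definition. The next result answers the question that closes \cite{LS}.

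\begin{theorem}\label{total}
Every closed vertex-free curve $\Gamma$ in $\mathbb S^3$, with or without spherical points, satisfies
\[
\int_\Gamma|T|\dd\rho>2\pi .
\]
\end{theorem}
\begin{proof}
Put $z=e^{i\theta}(\sigma+iv)$. By Proposition \ref{frenet}, $z'=ie^{i\theta}\xi$, and $z$ satisfies the hypotheses of Lemma \ref{twice}. Since $\theta'$ is periodic, $2a=\theta(t+L)-\theta(t)$ is a constant. Write
\[
\psi(s,t)=\theta(t)-\theta(s)-a,\qquad K(s,t)=\esc{\xi(s)}{\xi(t)} .
\]
Apply Lemma \ref{twice} with $p\in[0,L]$ and $q=p+L$, so that $\esc{z(q)}{z(p)}=2e^{2ia}$. Multiplying by $e^{-ia}$ and taking imaginary parts gives
\[
4\sin a=-\iint_{p\leq s\leq t\leq p+L}K\sin\psi\dd s\dd t .
\]
The function $K$ is symmetric and $L$-periodic in each variable, while $\psi(s+L,t+L)=\psi(s,t)$ and $\psi(t,s+L)=-\psi(s,t)$. Reducing the variables modulo $L$, we obtain
\[
4\sin a=-\iint_{0\leq s\leq t\leq L}\varepsilon_p\,K\sin\psi\dd s\dd t ,
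\]
where $\varepsilon_p(s,t)=-1$ if $s<p<t$, and $\varepsilon_p(s,t)=1$ otherwise. Now multiply by $\theta'(p)$ and integrate over $p\in[0,L]$. Since
\begin{equation}\label{weights}
\int_0^L\theta'(p)\dd p=2a,\qquad \int_0^L\varepsilon_p(s,t)\,\theta'(p)\dd p=-2\psi(s,t),
\end{equation}
the result is
\begin{equation}\label{averaged}
4a\sin a=\iint_{0\leq s\leq t\leq L}K\,\psi\sin\psi\dd s\dd t .
\end{equation}

Suppose that $\int_0^L|\theta'|\dd t\leq2\pi$. By \eqref{weights}, $|a|\leq\pi$ and $|\psi|\leq\pi$ on the triangle of integration, so $a\sin a\geq0$ and $\psi\sin\psi\geq0$. By Lemma \ref{cone}, $K\leq0$, and $K<0$ whenever $\Gamma(s)\neq\Gamma(t)$. Such pairs are dense, because $\Gamma$ is immersed. Hence \eqref{averaged} forces $\psi\sin\psi\equiv0$ on the triangle. By continuity $\psi$ is constant there, so $\theta'\equiv0$ and $v'=\xi$. The last coordinate of $v$ is then strictly monotone, which is impossible since $v$ is periodic.
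\end{proof}

The bound in Theorem \ref{main} is attained, but the one in Theorem \ref{total} is not. We do not know whether $2\pi$ is the infimum of $\int_\Gamma|T|\dd\rho$ over closed vertex-free curves.

\end{document}
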